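\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\CY}{\mathrm{CY}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
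\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof that $4$-fold Pandharipande--Thomas\\ fixed loci are quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give an elementary proof of Liu's theorem that the torus-fixed
  loci of stable pairs on a toric Calabi--Yau $4$-fold are products of
  quiver Grassmannians. The two moduli functors are identified
  directly, one weight space at a time. The identity
  $\det(1-ab)=\det(1-ba)$ shows that the legs of a pair cannot deform,
  and purity then embeds the pair into the sum of its legs. No
  deformation theory of pairs is needed, and the argument determines
  the full scheme structure.
\end{abstract}

\tableofcontents

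\section{Introduction}

\subsection{Background and setup}

\subsubsection{}

Fix a smooth quasi-projective toric Calabi--Yau $4$-fold $X$ over
$\bC$. A Pandharipande--Thomas (PT) stable pair \cite{PT1} on $X$ is a
section
\[ s\colon \cO_X \to \cF \]
of a pure $1$-dimensional sheaf with proper support, such that
$\coker s$ has finite length. Pairs of curve class $\beta$ have a fine
moduli scheme $\PT_\beta(X)=\bigsqcup_n\PT_{\beta,n}(X)$, locally of
finite type \cite{LP,PT1}.

Write $\sT$ for the dense torus of $X$, $\kappa$ for the weight of the
Calabi--Yau form, and $\sA\coloneqq\ker\kappa\subset\sT$. Equivariant
localization reduces the PT theory of $X$ to the fixed subscheme
$\PT_\beta(X)^\sA$, which is the subject of this note.

\subsubsection{}
\label{sec:skeleton}

Each $\sT$-fixed point $\alpha$, or {\it vertex}, is the origin of a
chart $U_\alpha=\Spec R$ with $R\coloneqq\bC[x_1,x_2,x_3,x_4]$. As
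usual we take these charts to cover $X$.\footnote{This loses nothing.
  No non-zero multiple of $\kappa$ vanishes on a ray of the fan, so
  every $\sA$-fixed point of $X$ is a vertex. By Borel's fixed point
  theorem, every proper $\sA$-invariant closed subset then misses the
  complement of $\bigcup_\alpha U_\alpha$.} In each chart,
$\sA=\{t_1t_2t_3t_4=1\}$. Thus $\sT$-equivariant $R$-modules are
graded by $\bZ^4$, and $\sA$-equivariant ones by
\[ \Lambda\coloneqq\bZ^4/\bZ(1,1,1,1). \]
We write $\epsilon_i$ for the weight of $x_i$ in either lattice.

An {\it edge} is a $\sT$-invariant $\bP^1$ joining two vertices. The
three coordinates transverse to it agree, up to units, on the overlap
of the two charts. An {\it edge labeling} $\vec\pi$ assigns to each
edge $e$ a finite plane partition $\vec\pi(e)$, that is, a monomial
ideal of finite colength $|\vec\pi(e)|$ in these three coordinates.
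Its class is $\sum_e|\vec\pi(e)|\,[e]$. Non-compact coordinate axes
are given the empty partition.

\subsubsection{}
\label{sec:module}

An edge labeling gives four {\it legs} $\pi^1,\ldots,\pi^4$ in each
chart. Let $I_i\subset R$ be the ideal generated by the monomial ideal
of $\pi^i$, which involves the variables other than $x_i$. Following
\cite[\S 2.4]{PT2}, put
\begin{equation} \label{eq:M}
  M_i\coloneqq (R/I_i)[x_i^{-1}],\qquad
  M\coloneqq\bigoplus_{i=1}^4 M_i,\qquad
  \bar M\coloneqq M/R\vec 1,
\end{equation}
where $\vec 1\coloneqq(1,1,1,1)\in M$.

Liu \cite[\S 2.2.2, \S 2.3.2]{Liu} regards $\bar M$ as a quiver
representation. The nodes are the $v\in\bZ^4$ with $\bar M_v\ne0$, and
an arrow $v\to v+\epsilon_i$ between nodes acts by $x_i$. Reducing the
quiver and the grading modulo $(1,1,1,1)$ gives a second
representation $\bar M^\CY$. By construction, the sub-representations
of $\bar M$ (resp.\ $\bar M^\CY$) are the $\bZ^4$-graded (resp.\
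$\Lambda$-graded) submodules of $\bar M$. The finite-dimensional ones
are parameterized by the quiver Grassmannians $\Gr(\bar M)$ and
$\Gr(\bar M^\CY)$; see \S\ref{sec:quiver}.

\subsection{Main results}

\subsubsection{}
\label{thm:main}

We give a new proof of the following result of Liu \cite[Proposition
1.2.1]{Liu}.

\begin{theorem}
  The scheme $\PT_\beta(X)^\sA$ is the disjoint union, over edge
  labelings $\vec\pi$ of class $\beta$, of the open and closed loci
  $F_{\vec\pi}$ of pairs with profile $\vec\pi(e)$ along each edge
  $e$. Sending a pair to $\coker s$ defines isomorphisms of schemes
  \[ F_{\vec\pi}\cong\prod_\alpha\Gr(\bar M^\CY_\alpha),\qquad
     F_{\vec\pi}^\sT\cong\prod_\alpha\Gr(\bar M_\alpha), \]
  where $\bar M_\alpha$ is the module \eqref{eq:M} for the legs at
  $\alpha$. Every factor has a perfect obstruction theory.
\end{theorem}

There is no restriction on the legs, and the obstruction theory is the
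one used in \cite{Liu}. That paper builds on the theorem to conjecture
a formula for the Oh--Thomas virtual cycle; we do not address the
conjecture or its signs.

\subsubsection{}

The argument in \cite[\S 2]{Liu}, the only one we know of, follows the
$3$-fold case \cite{PT2}. It first matches closed points. This uses
Cao and Kool's result that $\sA$-fixed curves are $\sT$-fixed
\cite[Lemma 2.1]{CK}, the description of pairs on a curve $C$ by
subsheaves of
$\varinjlim\mathcal{H}om(\mathfrak m^r,\cO_C)/\cO_C$
\cite[Proposition 1]{PT2}, and a computation of this limit. It then
matches Zariski tangent spaces. This uses the deformation theory of
pairs, the $\Ext$ computations and local-to-global isomorphism of
\cite[\S 3]{PT2}, and the tangent spaces of quiver Grassmannians
\cite{CR}.

For $3$-folds the model spaces are smooth, and tangent spaces are
enough to exclude a thickening. For $4$-folds they can be singular
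\cite[\S 2.1.5, \S 2.2.5]{Liu}, and then something more is required:
the plane schemes $\{xy=0\}\subsetneq\{x^2y=xy^2=0\}$ have the same
points and the same tangent spaces.

\subsubsection{}

We replace both stages, and all the inputs just listed, by two
observations about an $\sA$-fixed family $F$ on a chart. Its weight
spaces are vector bundles on the base, so both are linear algebra.
\begin{enumerate}
\item (Lemma~\ref{lem:edge}) The invariant monomial $u=x_1x_2x_3x_4$
  factors through each $x_j$, so $\det(1-zu)$ is the same on all
  weight spaces. Hence it equals $1$, and by Cayley--Hamilton
  $F[x_i^{-1}]$ is the constant family $M_i$.
\item (Proposition~\ref{prop:vertex}) By purity,
  $F\to\bigoplus_iF[x_i^{-1}]$ is injective on fibers. So it is a
  sub-bundle in each weight, and $\coker s$ is a family of
  sub-representations of $\bar M^\CY$.
\end{enumerate}
Since the base may be non-reduced, no separate study of the scheme
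structure is needed.

\subsubsection{}

Several ingredients are not ours. The module $M$, and the idea of
viewing an individual pair as a submodule of it, are due to
Pandharipande and Thomas \cite{PT2}; see \cite{BKP} for an extension
to surfaces. Kool \cite{Kool} describes fixed loci of moduli of
sheaves on toric varieties through the weight spaces of flat families.
Kool and Thomas \cite{KT} likewise work in families to identify
certain fixed loci of pairs on local surfaces. The statement of
Lemma~\ref{lem:edge} amounts to the result of Behrend and Fantechi
\cite[\S 4]{BF2} that the Calabi--Yau torus has only reduced, monomial
fixed points on $\Hilb(\bC^3)$, which they prove using tangent
weights; \cite{CK} has the $4$-fold version. We have not seen the
determinant proof elsewhere. None of these results is assumed below.

\section{Fixed loci}

\subsection{Quiver Grassmannians}
\label{sec:quiver}

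\subsubsection{}
\label{sec:conventions}

Throughout, $B$ is a finitely generated $\bC$-algebra with connected
spectrum, and a subscript $B$ denotes base change from $\bC$. A scheme
locally of finite type over $\bC$ is determined by its functor of
points on such $B$. A {\it bundle} is a finitely generated projective
(equivalently, flat) $B$-module, and a {\it sub-bundle} is a direct
summand. Recall that a map of bundles which is injective on every
closed fiber is the inclusion of a sub-bundle, and that a surjection
between bundles of equal rank is an isomorphism.

\subsubsection{}

\begin{definition}
  Let $M$ be a representation, in finite-dimensional spaces $M_v$, of
  a quiver with finitely many arrows out of each node. For a dimension
  vector $\vec e$ with $\sum_ve_v<\infty$, a $B$-point of the {\it
    quiver Grassmannian} $\Gr_{\vec e}(M)$ is a collection of rank
  $e_v$ sub-bundles $N_v\subset M_v\otimes B$ preserved by the arrows.
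  Put $\Gr(M)\coloneqq\bigsqcup_{\vec e}\Gr_{\vec e}(M)$.
\end{definition}

On the smooth projective variety $Y\coloneqq\prod_v\Gr_{e_v}(M_v)$,
let $\scN_v\subset\scM_v\coloneqq M_v\otimes\cO_Y$ be the tautological
sub-bundles. The arrows define a section $\sigma$ of
\[ E\coloneqq\bigoplus_{v\to w}\Hom(\scN_v,\scM_w/\scN_w), \]
and by definition $\Gr_{\vec e}(M)$ is the zero scheme of $\sigma$.
This presentation is standard; see e.g.\ \cite{Franzen}.

\subsubsection{}
\label{prop:pot}

\begin{proposition}
  The complex $[E^\vee\xrightarrow{d\sigma}\Omega_Y]$ restricts to a
  perfect obstruction theory on $Z\coloneqq\Gr_{\vec e}(M)$.
\end{proposition}

\begin{proof}
  This is the basic example of \cite[\S 6]{BF1}. If $\cI$ is the ideal
  of $Z$, then $\sigma$ maps the restricted complex to the truncated
  cotangent complex $[\cI/\cI^2\to\Omega_Y|_Z]$. This map is
  surjective in degree $-1$ and the identity in degree $0$. So it is
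  surjective on $h^{-1}$ and bijective on $h^0$.
\end{proof}

\begin{remark}
  In \cite[\S 2.1.2]{Liu} the arrows $n$ of the sub-representation are
  kept as extra variables. After dividing by $\prod_v\GL(e_v)$, the
  smooth ambient space there is the total space of
  $V\coloneqq\bigoplus_{v\to w}\Hom(\scN_v,\scN_w)$ over $Y$. The
  equations are the section $(n_{v\to w}-M_{v\to w}|_{\scN_v})$ of
  $W\coloneqq\bigoplus_{v\to w}\Hom(\scN_v,\scM_w)$, which maps to
  $-\sigma$ in $W/V=E$. Projection to $Y$ therefore induces a
  surjection of tangent-obstruction complexes with acyclic kernel
  $[V\xrightarrow{1}V]$, and the two obstruction theories are
  isomorphic.
\end{remark}

\subsection{Fixed families}

\subsubsection{}
\label{sec:families}

A $B$-point of $\PT_\beta(X)$ is a pair $(\cF,s)$ on $X_B$, taken up
to isomorphism, such that $\cF$ is coherent, flat and properly
supported over $B$, and the fibers are stable pairs of class $\beta$.
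It lies in $\PT_\beta(X)^\sA$ exactly when its two pullbacks to
$\sA\times X_B$, by the action and by the projection, are isomorphic.
Families of stable pairs have no non-trivial
automorphisms,\footnote{If $\phi s=s$ then $\phi-1$ factors through
  $\coker s$. For a maximal ideal $\mathfrak m\subset B$, flatness
  makes $\cF/\mathfrak m^k\cF$ an iterated extension of copies of the
  pure sheaf $\cF/\mathfrak m\cF$. So $\phi-1$ vanishes modulo every
  $\mathfrak m^k$, and is zero by Krull's intersection theorem.} so
this isomorphism is unique and satisfies the cocycle condition. Thus
$B$-points of $\PT_\beta(X)^\sA$ are the $\sA$-equivariant families
with invariant section. The same holds for $\sT$. On a chart, such a
family restricts to the following.

\begin{definition}
  A {\it local family} is a finitely generated, $B$-flat,
  $\Lambda$-graded $R_B$-module $F$, with an element $s\in F$ of
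  weight zero, such that on every fiber over $\Spec B$:
  \begin{itemize}
  \item $F$ has dimension at most $1$ and no non-zero submodule of
    finite length;
  \item $F/R_Bs$ has finite length.
  \end{itemize}
\end{definition}

\subsubsection{}
\label{lem:weights}

Let $u\coloneqq x_1x_2x_3x_4$. Two Laurent monomials have the same
weight in $\Lambda$ exactly when their ratio is a power of $u$. So if
$S$ is $R_B$ or $R_B[x_i^{-1}]$, then for each $v\in\Lambda$ there is
a unique monomial $m_v\in S$ with
\begin{equation} \label{eq:cyclic}
  S_v=m_v\,B[u].
\end{equation}

\begin{lemma}
  Let $(F,s)$ be a local family. Then $x_ix_j$ acts nilpotently on $F$
  for $i\neq j$, and each $x_i$ acts nilpotently on $F/R_Bs$. All
  weight spaces of $F$ and of $F[x_i^{-1}]$ are bundles.
\end{lemma}

\begin{proof}
  A point of $\bC^4$ with $k$ non-zero coordinates has an $\sA$-orbit
  of dimension $\min(k,3)$. So each closed fiber of $F$ is supported
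  on the axes, and each closed fiber of $F/R_Bs$ at the origin. The
  Nullstellensatz gives the nilpotence. By \eqref{eq:cyclic} the
  weight spaces are finitely generated over $B[u]$, hence over $B$
  because $u$ acts nilpotently. They are flat, being summands of flat
  modules.
\end{proof}

\subsection{The Calabi--Yau torus}

\subsubsection{}
\label{lem:edge}

We begin with the legs. The torus $\sA$ cannot tell a monomial $m$
from $um$, so we must exclude relations such as $um=bm$ with
$0\neq b\in B$.

\begin{lemma}
  For every local family $(F,s)$ there are unique finite plane
  partitions $\pi^1,\ldots,\pi^4$, its \emph{legs}, such that
  $s\mapsto1$ defines isomorphisms $F[x_i^{-1}]\cong M_i\otimes B$.
\end{lemma}

\begin{proof}
  Take $i=4$, and let $S\coloneqq R_B[x_4^{-1}]$ and
  $G\coloneqq F[x_4^{-1}]$. By Lemma~\ref{lem:weights}, $G=Ss$, each
  $G_v$ is a bundle of some rank $r_v$, and $x_1^n,x_2^n,x_3^n$ kill
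  $G$ for some $n$. Consider
  \[ p_v(z)\coloneqq\det(1-zu\mid G_v)\in B[z]. \]
  The two maps
  \[ x_j\colon G_v\to G_{v+\epsilon_j},\qquad
     u/x_j\colon G_{v+\epsilon_j}\to G_v \]
  compose to $u$ in either order. Sylvester's identity
  $\det(1-zab)=\det(1-zba)$, valid for rectangular matrices over any
  commutative ring, gives $p_v=p_{v+\epsilon_j}$. So $p_v$ does not
  depend on $v$. For $v=n\epsilon_1$ we have $m_v=x_1^n$ and $G_v=0$.
  Hence $p_v=1$ for all $v$.

  The characteristic polynomial of $u$ on $G_v$ is therefore
  $z^{r_v}$, and $u^{r_v}G_v=0$ by Cayley--Hamilton. By
  \eqref{eq:cyclic} we obtain a surjection
  \[ m_vB[u]\big/m_vu^{r_v}B[u]\twoheadrightarrow G_v \]
  between bundles of rank $r_v$, which must be an isomorphism. So the
  kernel of $S\to G$ is the $B$-span of a set of monomials. As $x_4$
  is a unit, this kernel is generated by a unique monomial ideal of
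  $\bC[x_1,x_2,x_3]$. That ideal contains $x_1^n,x_2^n,x_3^n$, so it
  defines a finite plane partition $\pi^4$.
\end{proof}

\subsubsection{}
\label{prop:vertex}

Now fix the legs, any of which may be empty. The module $M$ of
\eqref{eq:M} has finite-dimensional weight spaces, by
\eqref{eq:cyclic} and nilpotence of $u$.

\begin{proposition}
  The assignment $(F,s)\mapsto F/R_Bs$ is a bijection, natural in $B$,
  from isomorphism classes of local families with legs
  $\pi^1,\ldots,\pi^4$ to $B$-points of $\Gr(\bar M^\CY)$.
\end{proposition}

\begin{proof}
  Given $(F,s)$, Lemma~\ref{lem:edge} provides a canonical graded map
  \begin{equation} \label{eq:localization}
    F\to\bigoplus_iF[x_i^{-1}]=M_B,\qquad s\mapsto\vec1.
  \end{equation}
  On a closed fiber, an element of the kernel is killed by a power of
  every $x_i$. It generates a submodule of finite length, so it is
  zero. By \S\ref{sec:conventions}, the map \eqref{eq:localization}
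  identifies each $F_v$ with a sub-bundle of $M_v\otimes B$. Let
  $N\coloneqq F/R_B\vec1\subset\bar M_B$. Since
  \begin{equation} \label{eq:quotients}
    (\bar M_v\otimes B)/N_v=(M_v\otimes B)/F_v \qquad (v\in\Lambda),
  \end{equation}
  each $N_v$ is a sub-bundle too. By Lemma~\ref{lem:weights}, $N$ is
  finitely generated over $B$. Thus it is a $B$-point of
  $\Gr(\bar M^\CY)$.

  Conversely, given a $B$-point $N$, let $F\subset M_B$ be its
  preimage and let $s\coloneqq\vec1$. Then $F/R_Bs=N$ is finite over
  $B$, so $F$ is finitely generated over $R_B$. By
  \eqref{eq:quotients} each $F_v$ is a sub-bundle. So $F$ is flat, and
  its fiber over any residue field $k$ embeds in $M\otimes k$. The
  latter is supported on the axes. It has no non-zero submodule of
  finite length, because $M_i\otimes k$ is free over $k[x_i^{\pm1}]$.
  Hence $(F,s)$ is a local family. Inverting $x_i$ kills $M_j$ for
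  $j\ne i$, and so turns both ends of
  \[ R_B\vec1\subset F\subset M_B \]
  into $M_i\otimes B$. So $F$ has the required legs, and its map
  \eqref{eq:localization} is the given inclusion.

  The two constructions are therefore mutually inverse. They are
  natural in $B$ because localizations and cokernels commute with base
  change.
\end{proof}

\subsubsection{}
\label{sec:gluing}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\sA$]
  By \S\ref{sec:families}, an $\sA$-fixed $B$-point is a collection of
  local families, one for each chart, glued along overlaps and with
  proper support. Lemmas~\ref{lem:weights} and \ref{lem:edge} describe
  a local family away from the origin: it is the structure sheaf, with
  section $1$, of the constant thickening of the punctured axes given
  by its legs.

  An overlap $U_\alpha\cap U_{\alpha'}$ of distinct charts meets the
  axes of either chart only in the punctured edge joining $\alpha$ to
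  $\alpha'$, if there is one. So two local families are isomorphic on
  the overlap exactly when their legs along that edge agree. Since $s$
  generates there, the isomorphism is unique, and so it is equivariant
  and satisfies the cocycle condition. The glued sheaf has proper
  support exactly when the legs along non-compact axes are empty.

  Thus a $B$-point of $\PT_\beta(X)^\sA$ consists of an edge labeling
  $\vec\pi$ of class $\beta$ and, independently at each vertex, a
  local family with the legs prescribed by $\vec\pi$. By
  Proposition~\ref{prop:vertex} and Yoneda's lemma,
  \[ \PT_\beta(X)^\sA\cong\bigsqcup_{\vec\pi}\prod_\alpha\Gr(\bar M^\CY_\alpha). \]
  Proposition~\ref{prop:pot} supplies the obstruction theories.
\end{proof}

\subsection{The full torus}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\sT$]
  A $\sT$-fixed family restricts to local families whose
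  $\Lambda$-grading is refined to a $\bZ^4$-grading, with $s$ of
  weight zero. The finer weight spaces are summands of the coarser
  ones, so they are bundles. The isomorphisms of Lemma~\ref{lem:edge}
  send the generator $s$ to $1$, so they respect the finer grading.
  The proofs in \S\ref{prop:vertex} and \S\ref{sec:gluing} now apply
  word for word with $v\in\bZ^4$, and with $\bar M$ in place of
  $\bar M^\CY$.
\end{proof}

\subsubsection{}

\begin{remark}
  The map \eqref{eq:localization} commutes with translation by $\sT$.
  So the isomorphism $F_{\vec\pi}\cong\prod_\alpha\Gr(\bar M^\CY_\alpha)$
  is equivariant for the residual action of $\sT/\sA\cong\bC^\times$
  considered in \cite[\S 2.3.3]{Liu}. By construction, it also
  identifies the weight spaces of the universal cokernel with the
  tautological bundles $\scN_v$.
\end{remark}

\phantomsection
\addcontentsline{toc}{section}{References}

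\begin{small}
\begin{thebibliography}{BKP24}

\bibitem[BF97]{BF1}
K.~Behrend and B.~Fantechi.
\newblock The intrinsic normal cone.
\newblock {\em Invent. Math.} 128 (1997).

\bibitem[BF08]{BF2}
K.~Behrend and B.~Fantechi.
\newblock Symmetric obstruction theories and Hilbert schemes of points on threefolds.
\newblock {\em Algebra Number Theory} 2 (2008).

\bibitem[BKP24]{BKP}
Y.~Bae, M.~Kool and H.~Park.
\newblock Counting surfaces on Calabi--Yau 4-folds II: DT--PT$_0$ correspondence.
\newblock arXiv:2402.06526.

\bibitem[CK20]{CK}
Y.~Cao and M.~Kool.
\newblock Curve counting and DT/PT correspondence for Calabi--Yau 4-folds.
\newblock {\em Adv. Math.} 375 (2020). arXiv:1903.12171.

\bibitem[CR08]{CR}
P.~Caldero and M.~Reineke.
\newblock On the quiver Grassmannian in the acyclic case.
\newblock {\em J. Pure Appl. Algebra} 212 (2008).

\bibitem[Fra19]{Franzen}
H.~Franzen.
\newblock Rationality of rigid quiver Grassmannians.
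\newblock arXiv:1903.04327.

\bibitem[Koo11]{Kool}
M.~Kool.
\newblock Fixed point loci of moduli spaces of sheaves on toric varieties.
\newblock {\em Adv. Math.} 227 (2011). arXiv:0810.0418.

\bibitem[KT16]{KT}
M.~Kool and R.~P. Thomas.
\newblock Stable pairs with descendents on local surfaces I: the vertical component.
\newblock arXiv:1605.02576.

\bibitem[Liu23]{Liu}
H.~Liu.
\newblock The 4-fold Pandharipande--Thomas vertex.
\newblock arXiv:2306.12923.

\bibitem[LP93]{LP}
J.~Le~Potier.
\newblock Syst\`emes coh\'erents et structures de niveau.
\newblock {\em Ast\'erisque} 214 (1993).

\bibitem[PT09a]{PT1}
R.~Pandharipande and R.~P. Thomas.
\newblock Curve counting via stable pairs in the derived category.
\newblock {\em Invent. Math.} 178 (2009).

\bibitem[PT09b]{PT2}
R.~Pandharipande and R.~P. Thomas.
\newblock The 3-fold vertex via stable pairs.
\newblock {\em Geom. Topol.} 13 (2009). arXiv:0709.3823.

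\end{thebibliography}
\end{small}

\end{document}
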